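\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,natbib,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}_\e}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent$\triangleright$ \textbf{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Gene flow limits the range of a sexual population in the infinitesimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

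\begin{document}

\begin{abstract}
We study a sexual population structured by space and by a quantitative trait, whose optimal value varies linearly in space. Kirkpatrick and Barton predicted from a Gaussian closure that gene flow can confine such a population to a limited range. We prove this for the full infinitesimal model, without closure, when the segregational variance is small. We construct a stationary state with Gaussian decay in space, and we show that founder populations with a narrow spread of traits converge exponentially to one of its translates. The proof transposes to the adjoint equation a contraction estimate on high order derivatives due to Calvez, Garnier and Patout. The margins of the range are controlled by an exact decomposition of the solution into Gaussian components.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the long time behaviour of non-negative solutions to the following problem, set for $t>0$ and $(x,z)\in\R^2$:
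\begin{equation}\label{eq:P}\tag{$P_\e$}
\p_t n=\p_x^2 n-\big(m+(z-bx)^2+\rho\big)\,n+\B(n),\qquad \rho(t,x)=\int_\R n(t,x,z)\,dz .
\end{equation}
The reproduction operator $\B$ is that of the infinitesimal model \citep{Fisher,BEV}. It acts at each location on the variable $z$:
\begin{equation*}
\B(n)(z)=\frac{1}{\e\sqrt\pi\,\rho}\iint_{\R^2}\exp\left[-\frac1{\e^2}\left(z-\frac{z_1+z_2}{2}\right)^2\right]n(z_1)\,n(z_2)\,dz_1dz_2 .
\end{equation*}

Here $n$ is the density of individuals with trait $z$ at location $x$. They diffuse, compete locally, and suffer a mortality that increases with the distance from their trait to the local optimum $bx$. The segregational variance is $\e^2/2$. Up to the choice of units, \eqref{eq:P} is the model of \citet{MR}. We assume throughout that the gradient $b$ and the baseline mortality $m$ satisfy
\begin{equation}\label{eq:hyp}
b>0,\qquad m\geq0,\qquad b+m<1 .
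\end{equation}

The habitat has no boundary and no preferred location. Indeed, \eqref{eq:P} is invariant under the reflection $(x,z)\mapsto(-x,-z)$ and under the translations
\[
\tau_hn(x,z)=n(x-h,z-bh),\qquad h\in\R .
\]
We ask whether a population can nevertheless persist forever in a limited range.

For asexual reproduction the answer is negative. When $\B$ is replaced with a linear mutation operator, the population either dies out or invades the whole line \citep{ACR,ABR}. For sexual reproduction, \citet{Haldane} and \citet{Mayr} suggested that migrants from the centre of the range could swamp adaptation at its margins. Following \citet{PLB}, \citet{KB} assumed that the local trait distribution is Gaussian with a fixed variance. They obtained a system of two equations for the density and the mean trait, and found limited ranges numerically. Rigorous results on simplified versions of this system are due to \citet{MR} and \citet{MZ}. \citet{Miller} constructed localized stationary solutions of the system itself, in a perturbative regime. The closure is not harmless, however. In moment models where the variance may evolve, gene flow inflates it, and the population expands along much steeper gradients \citep{Barton,SM}.

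For the equation \eqref{eq:P}, which needs no closure, the evidence for limited ranges has been formal and numerical \citep{MR}. \citet{Raoul} derived the Kirkpatrick--Barton system from it in the limit of large birth rates. That result is set on a torus with a bounded optimum, so it does not address range limits. The regime of small variance is understood in the absence of space. \citet{CGP} constructed nearly Gaussian stationary states, and their analysis was extended by \citet{Patout}, \citet{GHM} and \citet{HM}. With a spatial structure, this regime was studied formally by \citet{Dekens} and \citet{DL}, and its rigorous analysis is listed as an open problem by \citet{HM}. To our knowledge, neither the existence nor the stability of a limited range has been proved for \eqref{eq:P}.

Our starting point is the case $\e=0$. A monomorphic population $\bar\rho(t,x)\delta_0(z)$ then stays monomorphic, and its density solves
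\begin{equation}\label{eq:P0}\tag{$P_0$}
\p_t\bar\rho=\p_x^2\bar\rho+(1-m-b^2x^2-\bar\rho)\bar\rho .
\end{equation}
The inequality $b+m<1$ is exactly the condition for \eqref{eq:P0} to have a positive bounded equilibrium $\rho_*$. We set $n_*=\rho_*(x)\delta_0(z)$. The passage to $\e>0$ is singular. All traits are then produced at once, and each of them is optimal somewhere. Moreover, $\B$ is homogeneous of degree one, so that a well adapted colony grows however small it is, unless it is outnumbered locally.

\begin{definition}[Founder populations]
For $M\geq1$ and $\sigma>0$, we denote by $\F(M,\sigma)$ the set of non-negative $n(x,z)$ such that
\[
\sup_{x\in\R}\int_\R e^{z^2/\sigma^2}n(x,z)\,dz\leq M,\qquad \int_{-M}^M\rho(x)\,dx\geq\frac1M .
\]
\end{definition}

No regularity and no decay in $x$ are required, and the traits need not be close to normally distributed. Our main result is the following.

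\begin{thm}[Limited range]\label{thm:main}
Assume \eqref{eq:hyp}. There are positive constants $\e_0,c,C$, depending only on $b$ and $m$, with the following properties.
\begin{itemize}
\item[(i)] For $0<\e\leq\e_0$, problem \eqref{eq:P} has a stationary solution $N_\e$, invariant under the reflection, whose spatial density $\rho_\e$ satisfies
\[
C^{-1}e^{-3x^2}\leq\rho_\e(x)\leq Ce^{-cx^2}.
\]
\item[(ii)] For every $M\geq1$ there exist $\sigma\in(0,\e_0]$ and $t_M>0$ such that, if $0<\e\leq\sigma$ and $n(0)\in\F(M,\sigma)$, then for some $h\in[-1,1]$ and all $t\geq t_M$,
\[
\rho(t,x)\leq Ce^{-cx^2},\qquad \iint_{\R^2}|n(t)-\tau_hN_\e|\,dx\,dz\leq C_\e\, e^{-c(t-t_M)},
\]
where $C_\e$ depends only on $b,m,\e$. If $M\geq C$, then $N_\e\in\F(M/2,\sigma)$ for all small $\e$.
\item[(iii)] We have $\int|\rho_\e-\rho_*|\,dx+\iint z^2N_\e\,dx\,dz\leq C\e^2$, and
\[
\e N_\e(x,\e\zeta)\xrightarrow[\e\to0]{}\rho_*(x)\,\frac{e^{-\zeta^2/2}}{\sqrt{2\pi}}\qquad\text{narrowly on }\R^2 .
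\]
\end{itemize}
\end{thm}

The admissible spread $\sigma$ and the rate $c$ do not depend on $\e$. Part (ii) has an immediate consequence.

\begin{cor}[Local uniqueness and attractivity]
Let $M\geq C$, let $\sigma$ be as in (ii), and let $\e$ be small. Every stationary solution in $\F(M,\sigma)$ is a translate of $N_\e$. These translates attract all non-negative data in a neighbourhood of $N_\e$ for the norm $\sup_x\int e^{z^2/\sigma^2}|\cdot|\,dz$.
\end{cor}

\begin{remark}
Some restriction on the data is necessary, because a solution which is a function of $z-bx$ keeps this form. We do not determine the largest admissible $\e$. If the competition term is removed, then
\[
\exp\left[(1-b-m)t-\frac{(z-bx)^2}{2b}-\left(\frac1{\e^2}-\frac1b\right)\frac{z^2}{2}\right]
\]
is an exact solution, and it is integrable if and only if $\e^2<b$. It is the counterpart of the Gaussian solutions of \citet{PLB} and \citet{KB}, and it suggests that a smallness condition on $\e$ is needed.
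\end{remark}

Our method comes from \citet{CGP}. After factoring out a Gaussian of variance $\e^2$, these authors are left with the noiseless operator $U\mapsto2U(\cdot/2)-U(0)$ acting on a logarithmic corrector. It contracts high order derivatives, the noise is a small perturbation on the lower ones, and the neutral linear part is determined separately. We use the same mechanism, but on test functions, since the same operator appears in the adjoint of \eqref{eq:P}. The resulting norm is a weighted version of those of \citet{Zolotarev}, and we combine the estimates in the manner of \citet{KL}.

The margins of the range require another argument. There we remove the Gaussian noise by writing the solution as an exact mixture of Gaussians. Their means and variances follow the filtering equations of \citet{KalmanBucy}, and reproduction simply averages the means. Gaussian computations along pedigrees were used before by \citet{CLP}, for discrete generations and without space.

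The next section reduces Theorem \ref{thm:main} to two estimates, and ends with the plan of the article.

\section{Reformulation as a perturbation of the monomorphic state}

\subsection{Solutions, and the limiting problem $(P_0)$}
We allow $n(t,x,\cdot)$ to be a finite non-negative measure, and we write it as if it had a density. We set $u=z-bx$ and $q=n/\rho$. The centred Gaussian law of variance $v$ is $G_v$, with $G_0=\delta_0$. Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on $b$ and $m$, and $\e\leq1$.

Let $Q$ be the symmetric bilinear map such that $\B(n)=Q(n,q)$. Then
\begin{equation}\label{eq:diffB}
\B(n_1)-\B(n_2)=Q(n_1-n_2,q_1+q_2)-(\rho_1-\rho_2)\,Q(q_1,q_2).
\end{equation}
Thus $\B$, extended by $\B(0)=0$, is $3$-Lipschitz in total variation. Picard iteration, with the Feynman--Kac semigroup of $\p_x^2-u^2$, gives a unique global non-negative solution of \eqref{eq:P} whenever $\rho(0)$ is bounded. It satisfies $\rho\leq\max(1,\|\rho(0)\|_\infty)$. By Gronwall's lemma, polynomial moments in $z$ that are initially bounded in $x$ remain so on bounded time intervals. All parabolic equations and inequalities below are meant in Duhamel form.

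\begin{lem}[Monomorphic populations]\label{lem:kpp}
Problem \eqref{eq:P0} has a unique positive bounded equilibrium $\rho_*$. It is even and Lipschitz, and $\rho_*\leq\min(1,Ce^{-cx^2})$. For each $M\geq 1$, we have $\|\bar\rho(t)-\rho_*\|_\infty\to0$ as $t\to\infty$, uniformly over the solutions such that $0\leq\bar\rho(0)\leq M$ and $\int_{-M}^M\bar\rho(0)\geq1/M$.
\end{lem}

\begin{proof}
The principal Dirichlet eigenvalue of $-\p_x^2+b^2x^2$ on a large interval is close to $b<1-m$. Hence small multiples of the eigenfunction, extended by zero, are subsolutions. The constant $M$ is a supersolution. By Mehler's formula for the harmonic oscillator, bounded solutions are $O(e^{-cx^2})$ for $t\geq1$. The two monotone solutions issued from these barriers therefore converge uniformly to equilibria $0<\rho_-\leq\rho_+$. An integration by parts gives $\int\rho_-\rho_+(\rho_+-\rho_-)=0$, so that $\rho_-=\rho_+$. At time $1$, all the solutions in the statement lie between $M$ and one fixed subsolution. We conclude by comparison.
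\end{proof}

We measure the distance to $n_*$, and the Gaussian tails, by
\[
\D(n)=\sup_x\left(|\rho-\rho_*|+\int z^2n\,dz\right),\qquad H_\kappa(n)=\sup_x\int e^{\kappa z^2}n\,dz .
\]
Let $\eta_0=\frac12\min_{[-1,1]}\rho_*$. If $\D(n)\leq\eta_0$, then $\rho\leq2$ and $n$ gives mass at least $2\eta_0$ to the square $[-1,1]^2$.

\begin{lem}[Estimate on bounded time intervals]\label{lem:finite}
Let $n$ solve \eqref{eq:P}, and let $\bar\rho\geq0$ be a bounded solution of \eqref{eq:P0}. Suppose that $\rho(t)\leq M$ and $\int z^2n(t)\,dz\leq\beta^2$, with $\e\leq\beta\leq1$. Then for $0\leq s\leq T$,
\[
\int z^2n(t+s)\,dz\leq C_{M,T}\,\beta^2,\qquad \|(\rho-\bar\rho)(t+s)\|_\infty\leq C_{M,T}\big(\|(\rho-\bar\rho)(t)\|_\infty+\beta\big).
\]
In particular, $\D(n(t+s))\leq C_T\big(\D(n(t))^{1/2}+\e\big)$ if $\D(n(t))\leq1$.
\end{lem}

\begin{proof}
The first bound follows from $\int z^2\B(n)\,dz\leq\int z^2n\,dz+\e^2\rho/2$ and Gronwall's lemma. The difference $g=\rho-\bar\rho$ solves
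\[
\p_tg=\p_x^2g+(1-m-b^2x^2-\rho-\bar\rho)g+\int(2bxz-z^2)\,n\,dz .
\]
By the Cauchy--Schwarz inequality, the last term is at most $C'\beta(1+b^2x^2)$ in absolute value, with $C'=C'(M,T)$. Hence $e^{2s}(\|g(t)\|_\infty+C'\beta)$ is a supersolution for $\pm g$.
\end{proof}

\subsection{Functional space and adjoint problem}
We fix an even integer $p$ such that
\begin{equation}\label{eq:p}
(3/4)^p<b^2/600,
\end{equation}
and we write $\Lambda=1+|x|+|z|$.

\begin{definition}[Test functions]
The space $\Ec$ consists of the Borel functions $\varphi(x,z)$, of class $\mathcal C^p$ in $z$, for which
\[
\|\varphi\|_\Ec=\max_{0\leq j\leq p}\ \sup_{\R^2}\ \Lambda^{-p}\,|\p_z^j\varphi|<\infty .
\]
We set $\langle f,\varphi\rangle=\iint f\varphi\,dx\,dz$ and $\|f\|=\sup\{\langle f,\varphi\rangle:\|\varphi\|_\Ec\leq1\}$.
\end{definition}

\begin{definition}[Confined states]
A state $n$ is $L$-confined if, for all $x$, we have $\rho(x)>0$ and
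\begin{align}
\int(1+|z|)^p\,\big(n+|\p_xn|\big)\,dz&\leq Le^{-x^2/L},\label{eq:C1}\\
\left(\int z^{2p}q\,dz\right)^{1/(2p)}&\leq\frac b8|x|+L .\label{eq:C2}
\end{align}
\end{definition}

Condition \eqref{eq:C2} expresses swamping: at a distant location, typical traits are much closer to $0$ than to the optimum $bx$.

\begin{lem}[Properties of confined states]\label{lem:norms}
For each $L$ there are $L'\geq L$ and $C_L$ such that every $L$-confined state $n$ satisfies the following.
\begin{itemize}
\item[(i)] For $|h|,|h'|\leq1$, the state $\tau_hn$ is $L'$-confined, and $\|\tau_hn-\tau_{h'}n\|\leq C_L|h-h'|$.
\item[(ii)] $\D(n)\leq C_L\|n-n_*\|^{1/2}$ and $\|n-n_*\|\leq C_L\D(n)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim in (i) is clear. For the second, we estimate the shift in $x$ by \eqref{eq:C1}, and we move the shift in $z$ onto the test function.

The test functions $\operatorname{sgn}(\rho-\rho_*)$ and $z^2$ give
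\begin{equation}\label{eq:low}
\int|\rho-\rho_*|\,dx+\iint z^2n\,dx\,dz\leq C\|n-n_*\| .
\end{equation}
The functions $\rho-\rho_*$ and $\int z^2n\,dz$ are Lipschitz by \eqref{eq:C1}. So the first bound in (ii) follows from $\|g\|_\infty^2\leq\|g'\|_\infty\|g\|_{L^1}$. Conversely,
\[
\|n-n_*\|\leq\int(1+|x|)^p|\rho-\rho_*|\,dx+\iint|z|\Lambda^pn\,dx\,dz .
\]
We use $|\rho-\rho_*|\leq\D(n)^{1/2}(\rho+\rho_*)^{1/2}$ in the first term. In the second we use the Cauchy--Schwarz inequality in $z$, then \eqref{eq:C2} and \eqref{eq:C1}.
\end{proof}

Let $n_1,n_2$ be two confined solutions. By \eqref{eq:diffB}, their difference $f$ solves a linear equation, whose adjoint is
\begin{equation}\label{eq:adj}
\p_s\varphi=\p_x^2\varphi-(m+u^2+\rho_1)\varphi+\K\varphi,\qquad\varphi(0)=\varphi^0 .
\end{equation}
To describe $\K$, let $Z_1,Z_2,\xi$ be independent with laws $q_1(x,\cdot)$, $q_2(x,\cdot)$ and $G_{\e^2/2}$. Put
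\[
\Xi_1=\tfrac12Z_1+\xi,\qquad\Xi_2=\tfrac12Z_2+\xi,\qquad\Xi_3=\tfrac12(Z_1+Z_2)+\xi,\qquad\Xi_4=Z_2 .
\]
Then
\begin{equation}\label{eq:K}
\K\varphi(x,z)=\E\Big[\varphi\big(x,\tfrac z2+\Xi_1\big)+\varphi\big(x,\tfrac z2+\Xi_2\big)-\varphi(x,\Xi_3)-\rho_2\,\varphi(x,\Xi_4)\Big].
\end{equation}
If the coefficients of \eqref{eq:adj} are evaluated at time $t'-s$, then Duhamel's formula and Fubini's theorem give
\begin{equation}\label{eq:dual}
\langle f(t'),\varphi^0\rangle=\langle f(t'-s),\varphi(s)\rangle .
\end{equation}
For $\e=0$ and $n_1=n_2=n_*$, the operator $\K$ reduces to a finite difference operator, as in \citet{CGP}:
\[
\K_*\varphi(x,z)=2\varphi(x,z/2)-(1+\rho_*)\varphi(x,0).
\]

\subsection{Reduction to two estimates}
The first estimate says that the margins stay swamped as long as the core of the population is close to $n_*$. We set $\kappa_0=2+192/b^2$.

\begin{prop}[Swamping of the margins]\label{prop:A}
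There are constants $K$ and $L$, and for each $\kappa\geq\kappa_0$ a number $\eta_\kappa\in(0,\eta_0]$, with the following property. Let $\e\leq\eta_\kappa$, and let $n$ be a solution such that
\[
H_{\kappa+1}(n(t_0))\leq3,\qquad\D(n(t))\leq\eta_\kappa\quad\text{for }t\in[t_0-1,t_1].
\]
Then $H_{\kappa-1}(n(t))\leq K$ for $t\in[t_0,t_1]$, and $n(t)$ is $L$-confined for $t\in[t_0+2,t_1]$.
\end{prop}

The second says that confined solutions near $n_*$ approach each other, up to the neutral mode due to translations.

\begin{prop}[Contraction]\label{prop:B}
For each $L$ there are $C_0,\nu>0$, and for each $T>0$ a number $\eta\in(0,\eta_0]$, with the following property. Let $\e\leq\eta$, and let $n_1,n_2$ be solutions which are $L$-confined and satisfy $\D(n_i)\leq\eta$ on $[t,t+T]$. Then $f=n_1-n_2$ satisfies
\begin{align}
\|f(t+s)\|&\leq C_0\|f(t)\|&&\text{for }0\leq s\leq T,\label{eq:B1}\\
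\|f(t+T)\|&\leq C_0e^{-\nu T}\|f(t)\|&&\text{if }\langle f(t+T),z\rangle=0 .\label{eq:B2}
\end{align}
Both estimates hold with $n_*$ in place of $n_2$, after adding $C_0T\e^2$ to the right-hand sides.
\end{prop}

Each proposition supplies the hypothesis of the other. We proceed as follows.
\begin{itemize}[label=$\triangleright$]
\item Section \ref{sec:margins} introduces the Gaussian decomposition and proves Proposition \ref{prop:A}.
\item Section \ref{sec:adjoint} studies the adjoint problem and proves Proposition \ref{prop:B}.
\item Section \ref{sec:proof} combines them in an induction on time, which gives Theorem \ref{thm:main}.
\end{itemize}

\section{Analysis of the margins of the range}\label{sec:margins}

\subsection{Heuristics on swamping}
Suppose that $H_\kappa(n)$ is bounded and that $\rho\gtrsim e^{-3x^2}$. Then typical traits at $x$ are $O(|x|/\sqrt\kappa)$. For large $\kappa$, an individual with $z\approx bx$ must therefore mate with a poorly adapted partner, and its offspring lie far from the optimum. This should control the weight $e^{\kappa z^2}$ near the line $z=bx$.

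Away from this line, we would like to rely on mortality alone. But the segregational noise multiplies the weight by about $e^{\kappa^2\e^2z^2}$ at each birth, and a quadratic mortality cannot compensate for this. We therefore begin by removing the noise.

\subsection{The Gaussian decomposition}
Let $n$ be a solution with bounded moments of all orders at time $t_0$. We consider measures $\mu(t,x)$ on the set of labels $(a,v)\in\R\times[0,\e^2]$, which solve
\begin{equation}\label{eq:mu}
\p_t\mu=\p_x^2\mu+\p_a\big(2v(a-bx)\mu\big)+\p_v(2v^2\mu)-\big(m+\rho+v+(a-bx)^2\big)\mu+\widetilde{\mathcal B}_\e(\mu),
\end{equation}
with $\mu(t_0)=n(t_0)\otimes\delta_0$. In this equation $\rho$ is the mass of $\mu(t,x)$, and $\widetilde{\mathcal B}_\e(\mu)$ is the image of $\mu\otimes\mu/\rho$ under
\[
\big((a_1,v_1),(a_2,v_2)\big)\longmapsto\left(\frac{a_1+a_2}{2},\ \frac{v_1+v_2}{4}+\frac{\e^2}2\right).
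\]
This map preserves the set of labels. The linear part of \eqref{eq:mu} has a Feynman--Kac representation, in which the label follows
\begin{equation}\label{eq:KB}
\dot a=-2v(a-bX),\qquad\dot v=-2v^2
\end{equation}
along the Brownian path $X$. Hence \eqref{eq:mu} is solved by the same Picard iteration as \eqref{eq:P}.

\begin{lem}[Mixture representation]\label{lem:mix}
For $t\geq t_0$, we have $n(t,x,z)=\int G_v(z-a)\,\mu(t,x;da,dv)$.
\end{lem}

\begin{proof}
Along \eqref{eq:KB}, differentiation gives
\[
\frac{d}{dt}G_v(z-a)=\big[v+(a-bX)^2-(z-bX)^2\big]G_v(z-a)
\]
when $v>0$. Consequently, for every path,
\[
e^{-\int_0^t(z-bX_s)^2ds}\,G_{v_0}(z-a_0)=e^{-\int_0^t[v_s+(a_s-bX_s)^2]ds}\,G_{v_t}(z-a_t),
\]
and this is also true when $v_0=0$. So the map $\mu\mapsto\int G_v(\cdot-a)\,d\mu$ intertwines the two linear semigroups. It preserves mass. It also intertwines $\widetilde{\mathcal B}_\e$ and $\B$, since a sum of independent Gaussian variables is Gaussian. The image of $\mu$ thus solves \eqref{eq:P}, and it equals $n$ by uniqueness.
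\end{proof}

We pass from labels to traits by means of
\begin{equation}\label{eq:gauss}
\int e^{\theta z^2}G_v(z-a)\,dz=\frac1{\sqrt{1-2\theta v}}\exp\left(\frac{\theta a^2}{1-2\theta v}\right)\leq2e^{(\theta+1/32)a^2}.
\end{equation}
The equality holds if $2\theta v<1$. The inequality holds for $v\leq\e^2$ when $\e$ is small, depending on $\theta$. We introduce
\[
w_\kappa(t,x)=\int e^{\kappa a^2}d\mu,\qquad\Psi(x,z)=\exp\left[\Big(\kappa+\frac18\Big)z^2-\frac{u^2}2\right].
\]

\begin{lem}[Estimates on the labels]\label{lem:labels}
Let $t'\geq t_0$.
\begin{itemize}
\item[(i)] If $\kappa(t)^{-1}=\kappa^{-1}+4\e^4(t-t')$, then $\|w_{\kappa(t)}(t)\|_\infty\leq e^{t-t'}\|w_\kappa(t')\|_\infty$ for $t\geq t'$.
\item[(ii)] If $\kappa\geq1$ and $128\kappa^2\e^4\leq1$, then $\p_tw_\kappa-\p_x^2w_\kappa+w_\kappa\leq15\int\Psi n\,dz$.
\end{itemize}
\end{lem}

\begin{proof}
We truncate the weight. For $r>0$, let $a_r=\min(|a|,r)$ and $\Phi=e^{\kappa a_r^2}\big(1+2\kappa r(|a|-r)_+\big)$. This is a convex $\mathcal C^1$ function of $a$ with linear growth, and it increases to $e^{\kappa a^2}$ as $r\to\infty$. Moreover $|\p_a\Phi|\leq2\kappa a_r\Phi$ and $\p_\kappa\Phi\geq a_r^2\Phi$.

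The moments of $\mu$ are bounded by those of $n$, so we can test \eqref{eq:mu} against $\Phi$. By convexity, $\int\Phi\,d\widetilde{\mathcal B}_\e(\mu)\leq\int\Phi\,d\mu$, with no loss. Hence $w=\int\Phi\,d\mu$ satisfies, for fixed $\kappa$,
\begin{equation}\label{eq:w}
\p_tw-\p_x^2w\leq w+\int\Big(4\kappa\e^2a_r|a-bx|-(a-bx)^2\Big)\Phi\,d\mu .
\end{equation}

\step{Proof of (i).} The bracket in \eqref{eq:w} is at most $4\kappa^2\e^4a_r^2$. When $\kappa=\kappa(t)$, this is absorbed by the additional term $\dot\kappa\,\p_\kappa\Phi\leq-4\kappa^2\e^4a_r^2\Phi$. We get $\p_tw-\p_x^2w\leq w$, and we let $r\to\infty$.

\step{Proof of (ii).} The bracket is also at most $a^2/16-(a-bx)^2/2$. Therefore
\[
\p_tw-\p_x^2w+w\leq\int\Big(2+\frac{a^2}{16}-\frac{(a-bx)^2}{2}\Big)_+e^{\kappa a^2}d\mu .
\]
Where the integrand is not zero, $e^{\kappa a^2}\leq e^{2-a^2/16}\Psi(x,a)$. The integrand is thus bounded by $2e^2\Psi(x,a)\leq15\Psi(x,a)$. Since $\Psi(x,\cdot)$ is convex, Jensen's inequality and Lemma \ref{lem:mix} give $\int\Psi(x,a)\,d\mu\leq\int\Psi n\,dz$. We let $r\to\infty$.
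\end{proof}

\subsection{Proof of Proposition \ref{prop:A}}
We first bound from below the density of migrants coming from the core.

\begin{lem}[Lower bound on the density]\label{lem:lower}
There is $c_1>0$ such that $\rho(t,x)\geq c_1e^{-3x^2}$ whenever $\D(n)\leq\eta_0$ on $[t-1,t]$.
\end{lem}

\begin{proof}
Let $k_z(x,y)$ be the kernel of $\exp(\p_x^2-u^2)$. We discard the births and use $m+\rho\leq3$, to get
\[
\rho(t,x)\geq e^{-3}\iint k_z(x,y)\,n(t-1,y,z)\,dy\,dz .
\]
Let $|y|,|z|\leq1$. Along the Brownian bridge from $y$ to $x$, we have $\E(z-bX_s)^2\leq2x^2+9$. The Feynman--Kac formula and Jensen's inequality then give $k_z(x,y)\geq ce^{-3x^2}$. Finally, $n(t-1)$ has mass at least $2\eta_0$ in $[-1,1]^2$.
\end{proof}

The next lemma is where sexual reproduction acts. Its conclusion does not depend on the a priori bound $K'$, and it involves a stronger weight than its hypothesis.

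\begin{lem}[Births of well adapted individuals]\label{lem:births}
Let $\kappa\geq\kappa_0$ and $K'\geq1$. There is $\eta\in(0,\eta_0]$ such that the conditions
\[
\e\leq\eta,\qquad\D(n)\leq\eta,\qquad\rho\geq c_1e^{-3x^2},\qquad H_{\kappa-1/8}(n)\leq K'
\]
imply $\iint\Psi\,\B(n)\,dx\,dz\leq9/b$.
\end{lem}

\begin{proof}
Let $\theta=\kappa-1/8$ and $\bar z=(z_1+z_2)/2$. We have
\[
e^{\theta\bar z^2}\leq\tfrac12\big(e^{\theta z_1^2}+e^{\theta z_2^2}\big),\qquad e^{2\theta\bar z^2}\leq e^{\theta z_1^2}e^{\theta z_2^2}.
\]
Together with \eqref{eq:gauss}, this gives for small $\e$
\begin{equation}\label{eq:twobounds}
\int e^{(\kappa-1/4)z^2}\B(n)\,dz\leq2K',\qquad\int e^{(2\kappa-1)z^2}\B(n)\,dz\leq\frac{2K'^2}{\rho}.
\end{equation}

If $|z|\leq b|x|/2$, then $u^2/2\geq3z^2/8+b^2x^2/32$. By the first bound in \eqref{eq:twobounds},
\begin{equation}\label{eq:inner}
\int_{|z|\leq b|x|/2}\Psi\,\B(n)\,dz\leq2K'e^{-b^2x^2/32}.
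\end{equation}
Since $\Psi\leq e^{(\kappa+1)z^2}$, the second bound gives, for every $r\geq0$,
\begin{equation}\label{eq:outer}
\int_{|z|\geq r}\Psi\,\B(n)\,dz\leq2K'^2c_1^{-1}e^{3x^2-(\kappa-2)r^2}.
\end{equation}
For $r=b|x|/2$, the last exponential is at most $e^{-x^2}$, by the choice of $\kappa_0$.

By \eqref{eq:inner} and \eqref{eq:outer}, we can choose $R$ so that the region $\{|x|\geq R\}$ contributes at most $1$. By \eqref{eq:outer}, we can then choose $r$ so that $\{|x|\leq R,\ |z|\geq r\}$ contributes at most $1$. On the remaining rectangle, $\Psi\leq e^{-b^2x^2/2}+C_{\kappa,R,r}|z|$. Moreover $\rho\leq2$, and
\[
\int|z|\,\B(n)\,dz\leq\int|z|\,n\,dz+\e\rho\leq\sqrt{2\eta}+2\eta .
\]
For small $\eta$, the rectangle contributes at most $2\sqrt{2\pi}/b+1$. The total is less than $9/b$, because $b<1$.
\end{proof}

\begin{lem}[From Gaussian tails to confinement]\label{lem:conf}
For each $K$ there is $L$ with the following property. If $\D(n)\leq\eta_0$ on $[t-3,t]$ and $H_{\kappa_0-1}(n)\leq K$ on $[t-2,t]$, then $n(t)$ is $L$-confined.
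\end{lem}

\begin{proof}
The constants here depend on $K$. At a time in $[t-2,t]$, let $Z$ have law $q(x,\cdot)$, and let $\Theta=(Z^2-b^2x^2/64)_+^{1/2}$. Since $(\kappa_0-1)b^2/64\geq3$, Lemma \ref{lem:lower} gives
\[
\E\,e^{\Theta^2}\leq1+\E\,e^{(\kappa_0-1)Z^2-3x^2}\leq1+K/c_1 .
\]
As $|Z|\leq b|x|/8+\Theta$, this proves \eqref{eq:C2} on $[t-2,t]$.

Consequently $\int u^2n\,dz\geq(\E Z-bx)^2\rho\geq(b^2x^2/4-C)\rho$, and
\[
\p_t\rho\leq\p_x^2\rho+(C-b^2x^2/4)\rho .
\]
Mehler's formula yields $\rho\leq Ce^{-cx^2}$ on $[t-1,t]$. Using \eqref{eq:C2} again, we find that $n$ and $\p_tn-\p_x^2n$ have moments of order up to $p$ in total variation bounded by $Ce^{-cx^2}$ on this interval. We write Duhamel's formula for the heat equation on $[t-1,t]$ and differentiate the heat kernel in $x$. The singularity $s^{-1/2}$ is integrable, and we obtain \eqref{eq:C1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
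Let $\mu$ be the decomposition started at $t_0$, and put
\[
Y(t)=\|w_\kappa(t)\|_\infty,\qquad J(t)=\iint\Psi\,n(t)\,dx\,dz,\qquad K_1=100/b^3 .
\]
We have $Y(t_0)\leq3$. Since $\Psi\leq e^{(\kappa+1)z^2-b^2x^2/4}$, we also have $J(t_0)\leq11/b$. We choose $\eta_\kappa$ by Lemma \ref{lem:births} with $K'=6K_1$. We reduce it so that $128\kappa^2\eta_\kappa^4\leq1$, and so that \eqref{eq:gauss} holds for $\theta\leq2\kappa$ and $\e\leq\eta_\kappa$.

Suppose that $Y\leq K_1$ on $[t_0,t']$, which is true for $t'=t_0$. Let $t''=\min(t'+1,t_1)$. By Lemma \ref{lem:labels}(i), $\|w_{\kappa-1/16}\|_\infty\leq eK_1$ on $[t_0,t'']$. Then \eqref{eq:gauss} gives $H_{\kappa-1/8}(n)\leq6K_1$ on this interval, so that Lemmas \ref{lem:lower} and \ref{lem:births} apply there.

Since $b<1$, we have
\[
\p_x^2\Psi-u^2\Psi=(b^2u^2-b^2-u^2)\Psi\leq-b^2\Psi .
\]
Therefore $\dot J\leq-b^2J+9/b$, and $J\leq11/b^3$ on $[t_0,t'']$. Lemma \ref{lem:labels}(ii) and the $L^1\to L^\infty$ bound for the heat kernel give, on the same interval,
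\[
Y\leq3+15\cdot\frac{11}{b^3}\int_0^\infty\frac{e^{-s}}{\sqrt{4\pi s}}\,ds=3+\frac{165}{2b^3}\leq K_1 .
\]
By induction, $Y\leq K_1$ on $[t_0,t_1]$. Then $H_{\kappa-1}(n)\leq K:=2K_1$ by \eqref{eq:gauss}, and we conclude by Lemma \ref{lem:conf}.
\end{proof}

\section{Analysis of the adjoint problem}\label{sec:adjoint}

In this section $n_1,n_2$ are as in Proposition \ref{prop:B}. The constants may depend on $L$, but they do not depend on $T$ unless this is indicated. By \eqref{eq:C2}, there is $L_1$ such that
\begin{equation}\label{eq:Xi}
\big(\E\,\Xi_i^{2p}\big)^{1/(2p)}\leq\frac b8|x|+L_1,\qquad1\leq i\leq4 .
\end{equation}
In particular, $\K$ is bounded on $\Ec$. So is the Feynman--Kac propagator of $\p_x^2-(m+u^2+\rho_1)$ on bounded time intervals, because the $z$-derivatives of $\exp\big(-\int_0^s(z-bX)^2\big)$ are bounded uniformly with respect to the path $X$. Hence \eqref{eq:adj} has a unique solution which is locally bounded in $\Ec$. The same holds for the limiting problem, with $\rho_*$ and $\K_*$, whose solution we denote by $\varphi_*$.

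\subsection{A weighted comparison principle}
Let $\omega=1+e^{-u^2/2}\in[1,2]$. We have
\begin{equation}\label{eq:omega}
\p_x^2\omega-u^2\omega\leq-b^2e^{-u^2/2}-u^2\leq-b^2-\frac{u^2}2\leq-\frac{b^2}4(1+u^2)\,\omega .
\end{equation}
For $k\in\{p,2p\}$ we define
\[
W_k=\omega\,\big(A+z^k+(bx/2)^k\big).
\]
As $A\to\infty$, the first two $x$-derivatives of the last factor, divided by that factor, tend to zero uniformly. We can therefore fix $A\geq(12L_1)^p$ such that
\begin{equation}\label{eq:W}
\p_x^2W_k-u^2W_k\leq-\lambda(1+u^2)W_k,\qquad\lambda=b^2/5 .
\end{equation}
The weight $W_k$ is comparable to $\Lambda^k$.

\begin{lem}[Comparison]\label{lem:comp}
Let $W$ be one of $W_p$, $W_{2p}$ and $z^pW_{2p}$, and let $V\geq0$ be bounded. Suppose that finitely many functions $\psi_j$ solve
\[
\p_s\psi_j-\p_x^2\psi_j+(u^2+V)\psi_j=F_j,\qquad|F_j|\leq\Big[\frac\lambda2(1+u^2)\Nc(s)+g(s)\Big]W,
\]
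where $\Nc(s)=\max_j\sup|\psi_j(s)|/W$ and $g\geq0$ are locally bounded. Then
\[
\Nc(s)\leq e^{-\lambda s/4}\Nc(0)+\int_0^se^{-\lambda(s-s')/4}g(s')\,ds' .
\]
\end{lem}

\begin{proof}
Let $y$ solve $\dot y=-\lambda y/4+g$ with $y(0)>\Nc(0)$. On a bounded interval, put $\Theta=\sup\Nc/y$ and $\Theta'=\max(1,2\Theta/3)$. By \eqref{eq:W},
\[
(\p_s-\p_x^2+u^2+V)(\Theta'yW)\geq\Theta'\Big[\frac{3\lambda}4(1+u^2)y+g\Big]W\geq|F_j| .
\]
The maximum principle, for each fixed $z$, gives $|\psi_j|\leq\Theta'yW$. Thus $\Theta\leq\Theta'$, which forces $\Theta\leq1$.
\end{proof}

\subsection{Contraction of the high order derivatives}
For $j\geq1$, only the first two terms of \eqref{eq:K} contribute to $\p_z^j\K\varphi$, each with a factor $2^{-j}$. As in \citet{CGP}, this factor controls the derivative of highest order.

\begin{lem}[Reduction to a bounded set]\label{lem:LY}
There is a compact set $\Omega\subset\R^2$, depending only on $L$, such that
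\[
\|\varphi(s)\|_\Ec\leq Ce^{-\lambda s/4}\|\varphi^0\|_\Ec+C\int_0^se^{-\lambda(s-s')/4}\sup_\Omega|\varphi(s')|\,ds' .
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:comp} with $W=W_p$ and $\psi_j=\vartheta^j\p_z^j\varphi$ for $0\leq j\leq p$. The source terms are
\[
F_j=\vartheta^j\p_z^j\K\varphi-2j\vartheta u\,\psi_{j-1}-j(j-1)\vartheta^2\psi_{j-2}.
\]
We fix $\vartheta>0$ so small that the last two terms together are bounded by $\frac\lambda4(1+u^2)\Nc W_p$. It remains to prove that
\begin{equation}\label{eq:goal}
\vartheta^j|\p_z^j\K\varphi|\leq\Big[\frac\lambda4(1+u^2)\Nc+C\sup_\Omega|\varphi|\Big]W_p .
\end{equation}

For $\theta\in\{0,1/2\}$, we have $|\theta z+\Xi_i|\leq\max(3|z|/4,\,3|\Xi_i|)$. By \eqref{eq:Xi},
\[
\E(3\Xi_i)^p\leq(3b|x|/8+3L_1)^p\leq(bx/2)^p+(12L_1)^p .
\]
Hence $\E\,W_p(x,\theta z+\Xi_i)\leq2\overline W$, where
\[
\overline W=2A+(3z/4)^p+2(bx/2)^p\leq2W_p .
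\]

\step{Step 1: the highest derivative.} For $j=p$, the left-hand side of \eqref{eq:goal} is at most
\[
2^{2-p}\,\overline W\Nc\leq2^{3-p}\,W_p\,\Nc\leq\frac\lambda4W_p\,\Nc,
\]
by \eqref{eq:p}.

\step{Step 2: the lower derivatives, at infinity.} Since $\rho_2\leq2$, the left-hand side of \eqref{eq:goal} is at most $10\overline W\Nc$ for every $j$. This is enough where $u^2\geq80/\lambda$. In the strip $u^2\leq80/\lambda$, we have $bx/z\to1$ at infinity, so that
\[
\limsup\ \overline W/W_p\leq(3/4)^p+2^{1-p}\leq3(3/4)^p<\lambda/40,
\]
by \eqref{eq:p} again. Thus \eqref{eq:goal} holds outside a square $[-R,R]^2$.

\step{Step 3: the lower derivatives, in the square.} Let $j<p$ and $|x|,|z|\leq R$. By \eqref{eq:Xi} and Markov's inequality, for $r\geq1$,
\[
\E\,|\p_z^j\varphi(x,\theta z+\Xi_i)|\leq\sup_{|z'|\leq r}|\p_z^j\varphi(x,z')|+Cr^{-p}\Nc .
\]
We choose $r$ large and set $\Omega=[-R,R]\times[-r,r]$. On $[-r,r]$ we have the interpolation inequality $\|\p_z^j\varphi\|_\infty\leq\beta\|\p_z^p\varphi\|_\infty+C_\beta\|\varphi\|_\infty$ for every $\beta>0$. Taking $\beta$ small gives \eqref{eq:goal}.
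\end{proof}

\subsection{The low order terms and the neutral mode}
Consider the self-adjoint operator
\[
\Lc=\p_x^2+1-m-b^2x^2-\rho_* .
\]
It has compact resolvent, and $\Lc\rho_*=0$ with $\rho_*>0$. So $0$ is its largest eigenvalue and is simple, while the spectrum of $\Lc-\rho_*$ is negative. Let $\Pi$ be the orthogonal projection on $\rho_*$.

Let $\mathcal X_k$ be the space of functions bounded by a multiple of $(1+|x|)^k$. The kernels of the semigroups generated by $\Lc$ and $\Lc-\rho_*$ are dominated by Mehler's kernel, up to a factor $e^s$. Hence these semigroups are locally bounded on $\mathcal X_k$, and at time $1$ they map $\mathcal X_k$ into $L^2$ and $L^2$ into $L^\infty$. It follows that, for some $\nu_0>0$,
\begin{equation}\label{eq:gap}
\|e^{s\Lc}-\Pi\|_{\mathcal X_k\to\mathcal X_k}+\|e^{s(\Lc-\rho_*)}\|_{\mathcal X_k\to\mathcal X_k}\leq C_ke^{-\nu_0s}.
\end{equation}
We fix $0<\nu<\min(\nu_0,\lambda/4)$.

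\begin{lem}[Decay for the limiting problem]\label{lem:limit}
There is a bounded linear form $\ell$ on $\Ec$, with $\ell(z)>0$, such that
\[
\sup_\Omega|\varphi_*(s)|\leq CS(s),\qquad S(s):=e^{-\nu s}\|\varphi^0\|_\Ec+|\ell(\varphi^0)| .
\]
\end{lem}

\begin{proof}
\step{Step 1: the Taylor coefficients at $z=0$.} The functions $\phi_j(s,x)=\p_z^j\varphi_*(s,x,0)$ solve the triangular system
\begin{align*}
\p_s\phi_0&=(\Lc-\rho_*)\phi_0,\\
\p_s\phi_1&=\Lc\phi_1+2bx\phi_0,\\
\p_s\phi_j&=(\Lc-1+2^{1-j})\phi_j+2jbx\phi_{j-1}-j(j-1)\phi_{j-2},\qquad2\leq j<p .
\end{align*}
By \eqref{eq:gap}, $\phi_0$ decays exponentially in $\mathcal X_p$. We define $\ell$ by
\[
\ell(\varphi^0)\rho_*=\Pi\phi_1(0)+\int_0^\infty\Pi\big(2bx\phi_0(s)\big)\,ds .
\]
For $\varphi^0=z$, we have $\phi_0=0$ and $\phi_1(0)=1$, so $\ell(z)=\int\rho_*/\int\rho_*^2>0$. Duhamel's formula and \eqref{eq:gap} give $\|\phi_1(s)\|_{\mathcal X_{p+1}}\leq CS(s)$. For $j\geq2$, the semigroup in the equation for $\phi_j$ is $O(e^{-s/2})$. By induction, $\|\phi_j(s)\|_{\mathcal X_{p+j}}\leq CS(s)$ for all $j<p$.

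\step{Step 2: the remainder.} Let $\psi=\varphi_*-\sum_{j<p}\phi_jz^j/j!$. By Taylor's formula, $|\psi(s)|\leq C\|\varphi_*(s)\|_\Ec\,z^pW_{2p}$. It solves
\[
\p_s\psi-\p_x^2\psi+(u^2+m+\rho_*)\psi=2\psi(s,x,z/2)+F,
\]
where $F$ collects the terms of degree $p$ and $p+1$ in $z$ of $(2bxz-z^2)\sum_{j<p}\phi_jz^j/j!$. By Step 1, $|F|\leq CS(s)z^pW_{2p}$. Moreover,
\[
2(z/2)^pW_{2p}(x,z/2)\leq2^{2-p}z^pW_{2p}(x,z)\leq\frac\lambda2z^pW_{2p}(x,z).
\]
Lemma \ref{lem:comp} gives $|\psi(s)|\leq CS(s)z^pW_{2p}$, which completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:B}}
The operator $\K-\K_*$ is not small on $\Ec$. It becomes small if we give up one derivative and enlarge the weight, and this is all that Lemma \ref{lem:LY} requires.

\begin{lem}[Comparison with the limiting problem]\label{lem:pert}
For fixed $T$, we have $\sup_{s\leq T}\sup_\Omega|\varphi-\varphi_*|\to0$ as $\eta\to0$, uniformly with respect to $\e,n_1,n_2$ and $\|\varphi^0\|_\Ec\leq1$.
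\end{lem}

\begin{proof}
The difference $\psi=\varphi-\varphi_*$ vanishes at $s=0$, and it solves \eqref{eq:adj} with the additional source
\[
F=(\K-\K_*)\varphi_*-(\rho_1-\rho_*)\varphi_* .
\]
Since $\|\varphi_*(s)\|_\Ec\leq C_T$, we have $|F|\leq C_T\Lambda^p$ everywhere. On an interval $|x|\leq R$, the densities $\rho_i\geq\rho_*-\eta$ are bounded below for small $\eta$, so that $\E\,\Xi_i^2\leq C_R\eta$. The bound on $\p_z\varphi_*$, the Cauchy--Schwarz inequality and \eqref{eq:Xi} then give $|F|\leq C_{R,T}\sqrt\eta\,\Lambda^p$ for $|x|\leq R$. Therefore $\sup|F|/W_{2p}\to0$.

Let $\Nc=\sup|\psi|/W_{2p}$. By \eqref{eq:Xi}, $|\K\psi|\leq C\Nc W_{2p}$. We conclude by Lemma \ref{lem:comp}, with $g=C\Nc+\sup|F|/W_{2p}$, and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
We choose $\eta$ so that the supremum in Lemma \ref{lem:pert} is at most $e^{-\nu T}$. Lemmas \ref{lem:LY} and \ref{lem:limit} then give
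\begin{equation}\label{eq:final}
\|\varphi(s)\|_\Ec\leq C\big(e^{-\nu s}\|\varphi^0\|_\Ec+|\ell(\varphi^0)|\big),\qquad0\leq s\leq T,
\end{equation}
with $C$ independent of $T$. By \eqref{eq:dual}, this proves \eqref{eq:B1}. If $\langle f(t+T),z\rangle=0$, we may replace $\varphi^0$ with $\varphi^0-\ell(\varphi^0)z/\ell(z)$ without changing $\langle f(t+T),\varphi^0\rangle$. The new test function is in the kernel of $\ell$, and \eqref{eq:B2} follows.

Finally, if $n_2=n_*$, the equation for $f$ contains the additional source $\B(n_*)-n_*=\rho_*(G_{\e^2/2}-\delta_0)$. Its norm is at most $C\e^2$, by a second order Taylor expansion. By \eqref{eq:final}, it contributes at most $CT\e^2$.
\end{proof}

\section{Existence and attractivity of $N_\e$, and convergence as $\e\to0$}\label{sec:proof}

\subsection{The initial layer and the choice of parameters}

\begin{lem}[Approach to the monomorphic state]\label{lem:layer}
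Let $M\geq1$, $\kappa\geq\kappa_0$ and $\eta'\in(0,\eta_0]$. There are $t_0\geq1$ and $\sigma>0$ such that, if $\e\leq\sigma$ and $n(0)\in\F(M,\sigma)$, then
\[
\D(n(t))\leq\eta'\quad\text{for }t\in[t_0-1,t_0+2],\qquad H_{\kappa+1}(n(t_0))\leq3 .
\]
\end{lem}

\begin{proof}
Let $\bar\rho$ solve \eqref{eq:P0} with $\bar\rho(0)=\rho(0)$. Lemma \ref{lem:kpp} provides $t_0$, depending only on $M$ and $\eta'$, such that $\|\bar\rho(t)-\rho_*\|_\infty\leq\eta'/2$ for $t\geq t_0-1$. Lemma \ref{lem:finite}, with $\beta=\sigma\sqrt M$, gives the first claim for small $\sigma$.

Next we start the Gaussian decomposition at time $0$. If $4\sigma^2t_0\leq1$, Lemma \ref{lem:labels}(i) gives $\|w_{1/(2\sigma^2)}(t_0)\|_\infty\leq Me^{t_0}$. The equality in \eqref{eq:gauss} then yields $H_{1/(4\sigma^2)}(n(t_0))\leq2Me^{t_0}$. By H\"older's inequality and $\rho(t_0)\leq2$,
\[
H_{\kappa+1}(n(t_0))\leq2\,(Me^{t_0})^{4\sigma^2(\kappa+1)},
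\]
which is at most $3$ for small $\sigma$.
\end{proof}

The following lemma turns decay in the dual norm into decay in total variation.

\begin{lem}[Total variation]\label{lem:TV}
Let $f$ be the difference of two confined solutions with densities at most $2$. Then $I=\iint\omega|f|\,dx\,dz$ satisfies $\dot I\leq-\frac{b^2}4I+C\e^{-p}\|f\|$.
\end{lem}

\begin{proof}
We have $\p_tf=\p_x^2f-(m+u^2+\rho_1)f+F$, where $\langle F,\varphi\rangle=\langle f,\K\varphi\rangle$. The terms of \eqref{eq:K} that depend on $z$ are Gaussian convolutions. Hence $\|\K\varphi\|_\Ec\leq C\e^{-p}\|\varphi\|_\infty$, and the total variation of $F$ is at most $C\e^{-p}\|f\|$. We conclude by \eqref{eq:omega}.
\end{proof}

We now fix the parameters, in the following order. Let $L$ be given by Proposition \ref{prop:A}, and let $L'$ and $C_1=C_L$ be given by Lemma \ref{lem:norms}. Let $C_0,\nu$ be given by Proposition \ref{prop:B} for $L'$, and put $C_2=C_0/(2b\eta_0)$. We choose $T$ such that
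\begin{equation}\label{eq:T}
C_0e^{-\nu T}(1+C_1C_2)\leq\frac12 .
\end{equation}
Let $\eta$ be the smaller of $\eta_{\kappa_0}$ and the threshold of Proposition \ref{prop:B} for this $T$.

Consider a solution as in Lemma \ref{lem:layer}, with $\kappa=\kappa_0$, $\eta'\leq\eta$ and $\e\leq\eta$. We set $s_j=t_0+2+jT$, and we call the solution \emph{trapped up to time} $t$ if $\D(n)\leq\eta$ on $[t_0-1,t]$. By Proposition \ref{prop:A}, it is then $L$-confined on $[s_0,t]$. We shall use two facts, which follow from Lemmas \ref{lem:finite} and \ref{lem:norms}(ii).
\begin{itemize}
\item[(a)] The solution is trapped up to $s_0$, and $\|n(s_0)-n_*\|\leq C\sqrt{\eta'}$.
\item[(b)] There is $\eta''>0$, independent of $M$ and $j$, with the following property. If $\e\leq\eta''$, if $n$ is trapped up to $s_j$, and if $\|n(s_j)-n_*\|\leq\eta''$, then $n$ is trapped up to $s_{j+1}$.
\end{itemize}

\subsection{Construction of the stationary state -- Theorem \ref{thm:main}(i)}\label{sec:construct}
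Let $n$ be the solution issued from $n_*$. This datum belongs to $\F(M_*,\sigma)$ for some $M_*$ and every $\sigma$. By uniqueness, $n$ is invariant under the reflection, so that $\langle n(t),z\rangle=0$.

Put $y_j=\|n(s_j)-n_*\|$. By (a), we can arrange that $y_0\leq\eta''$ for all small $\e$. If $n$ is trapped up to $s_j$ and $y_j\leq\eta''$, then (b) and Proposition \ref{prop:B} give
\[
y_{j+1}\leq\tfrac12y_j+C_0T\e^2\leq\eta''
\]
for small $\e$. By induction, $n$ is trapped for all times, and $\limsup y_j\leq2C_0T\e^2$.

We now apply Proposition \ref{prop:B} repeatedly to the two symmetric solutions $n$ and $n(\cdot+s)$. We obtain
\[
\|n(t+s)-n(t)\|\leq C2^{-(t-s_0)/T},\qquad t\geq s_0,\quad s\geq0 .
\]
By Lemma \ref{lem:TV}, $n(t)$ is Cauchy in total variation on $\R^2$. By the Lipschitz bound \eqref{eq:C1}, it is also Cauchy for $\sup_x\int|\cdot|\,dz$. The flow is continuous for this last norm, so the limit $N_\e$ is a stationary solution. It is symmetric, and it has a density because $\B(N_\e)$ has one and the semigroup of $\p_x^2-u^2$ decays.

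By Fatou's lemma, $\D(N_\e)\leq\eta$ and $H_{\kappa_0-1}(N_\e)\leq K$. Lemmas \ref{lem:lower} and \ref{lem:conf} show that $N_\e$ is $L$-confined and satisfies the bounds in (i). Moreover,
\begin{equation}\label{eq:Nclose}
\|N_\e-n_*\|\leq2C_0T\e^2 .
\end{equation}

For any $\kappa\geq\kappa_0$, we can repeat this argument for the same solution $n$, with $\kappa$ in place of $\kappa_0$ and $\min(\eta,\eta_\kappa)$ in place of $\eta$. We find that
\begin{equation}\label{eq:Ntail}
H_{\kappa-1}(N_\e)\leq K\quad\text{for $\e$ small enough, depending on $\kappa$.}
\end{equation}

\subsection{Convergence of founder populations -- Theorem \ref{thm:main}(ii)}
Let $n(0)\in\F(M,\sigma)$ and $\e\leq\sigma$. We construct shifts $h_j$, starting from $h_0=0$, and we set $y_j=\|n(s_j)-\tau_{h_j}N_\e\|$.

By (a) and \eqref{eq:Nclose}, we can make $y_0$ as small as we wish by choosing $\eta'$, and then $\sigma$, small enough. By Lemma \ref{lem:norms} and \eqref{eq:Nclose}, we can thus ensure that $2C_2y_0\leq1$ and that, for $|h|\leq2C_2y_0$,
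\begin{equation}\label{eq:small}
\D(\tau_hN_\e)\leq\eta,\qquad y_0+\|\tau_hN_\e-n_*\|\leq\eta'' .
\end{equation}
We prove by induction that $n$ is trapped up to $s_j$, and that
\[
y_j\leq2^{-j}y_0,\qquad|h_j|\leq2C_2y_0(1-2^{-j}).
\]

Assume this at rank $j$. By \eqref{eq:small} and (b), $n$ is trapped up to $s_{j+1}$. The function $h\mapsto\langle\tau_hN_\e,z\rangle$ is linear, with slope $b\iint N_\e\geq2b\eta_0$. We define $h_{j+1}$ by
\[
\langle n(s_{j+1})-\tau_{h_{j+1}}N_\e,z\rangle=0 .
\]
Since $\|z\|_\Ec\leq1$, estimate \eqref{eq:B1} for the pair $(n,\tau_{h_j}N_\e)$ gives $|h_{j+1}-h_j|\leq C_2y_j$. This proves the bound on $h_{j+1}$. We can then apply \eqref{eq:B2} to the pair $(n,\tau_{h_{j+1}}N_\e)$. With \eqref{eq:T}, we get
\[
y_{j+1}\leq C_0e^{-\nu T}\big(y_j+C_1|h_{j+1}-h_j|\big)\leq\tfrac12y_j ,
\]
which completes the induction.

The shifts converge geometrically to some $h\in[-1,1]$. By \eqref{eq:B1},
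\[
\|n(t)-\tau_hN_\e\|\leq C2^{-(t-s_0)/T},\qquad t\geq s_0 .
\]
Lemma \ref{lem:TV} gives the convergence in total variation, with $t_M=s_0$ and $C_\e=C\e^{-p}$. The bound on $\rho$ is contained in \eqref{eq:C1}. The last assertion of (ii) follows from \eqref{eq:Ntail} with $\kappa\geq1+\sigma^{-2}$, and from $\int_{-1}^1\rho_\e\geq2\eta_0$.

\subsection{The Gaussian profile -- Theorem \ref{thm:main}(iii)}
The first claim follows from \eqref{eq:low} and \eqref{eq:Nclose}. Testing \eqref{eq:Nclose} against $z\operatorname{sgn}\int z'N_\e(x,z')\,dz'$, we also get
\begin{equation}\label{eq:mean}
\int\Big|\int zN_\e\,dz\Big|\,dx\leq C\e^2 .
\end{equation}

For the second claim we use a dyadic iteration in Fourier variables, as is classical for Maxwell molecules \citep{GTW}. Let
\[
\widehat N(x,\theta)=\int e^{i\theta z/\e}N_\e\,dz,\qquad g=\widehat N-\rho_*e^{-\theta^2/2},\qquad\Gamma(\theta)=\int\rho_*|g(x,\theta)|\,dx .
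\]
The stationary equation and the identity $\Lc\rho_*=0$ give
\[
(1-\Lc)g=e^{-\theta^2/4}\left[\frac{\widehat N(x,\theta/2)^2}{\rho_\e}-\rho_*e^{-\theta^2/4}\right]+(\rho_*-\rho_\e)\widehat N+\int e^{i\theta z/\e}(2bxz-z^2)N_\e\,dz .
\]
Since $|\widehat N|\leq\rho_\e$, the bracket is at most $2|g(x,\theta/2)|+3|\rho_\e-\rho_*|$ in modulus. The last two terms are $O(\e)$ in $L^1(\rho_*dx)$, by the first claim. The operator $(1-\Lc)^{-1}$ is symmetric, preserves positivity and fixes $\rho_*$. It is therefore non-expansive in $L^1(\rho_*dx)$, and
\[
\Gamma(\theta)\leq2\Gamma(\theta/2)+C\e .
\]
On the other hand, a Taylor expansion at $\theta=0$, with \eqref{eq:mean} and the first claim, gives $\Gamma(\theta)\leq C(\e^2+\e|\theta|+\theta^2)$. After $k$ iterations,
\[
\Gamma(\theta)\leq C\big(2^k\e+\e|\theta|+2^{-k}\theta^2\big).
\]
Choosing $2^k$ of order $\e^{-1/2}$, we find $\Gamma(\theta)\leq C\sqrt\e\,(1+\theta^2)$. Now $\rho_*$ is positive and $|g|\leq Ce^{-cx^2}$, so $\int|g(x,\theta)|\,dx\to0$ for each $\theta$. Hence the Fourier transform of $\e N_\e(x,\e\zeta)$ on $\R^2$ converges pointwise to that of the announced limit. L\'evy's continuity theorem concludes the proof of Theorem \ref{thm:main}. \qed

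\end{document}
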